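\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label={\normalfont(\roman*)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Subquadratic-Time Additive Approximation Scheme for Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Knapsack under an additive guarantee: the solution must be feasible and may lose only $\eps p_{\max}$, where $p_{\max}$ is the largest profit of an item. An FPTAS may lose $\eps\,\OPT$, which can be $n$ times as much. For every constant $\delta>0$, we achieve the additive guarantee in $O((n+(n/\eps)^{2/3}+(1/\eps)^{\rho})^{1+\delta})$ time, where $\rho<1.961$ is the exponent of $(\min,+)$-convolution. This strengthens the guarantee of the $\Ot(n+(1/\eps)^2)$-time FPTAS of Chen, Lian, Mao, and Zhang, and of its subquadratic successor, in time truly subquadratic in $n+1/\eps$. The result also holds under a cardinality constraint.
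\end{abstract}

\section{Introduction}
An instance of Knapsack consists of a capacity $t$ and $n$ items, where item $i$ has weight $w_i\le t$ and profit $p_i$. A set of items is feasible if its weight is at most $t$, and $\OPT$ is the largest profit of a feasible set. A fully polynomial-time approximation scheme (FPTAS) finds a feasible set whose profit is within $\eps\,\OPT$ of the optimum.

Table~\ref{tab} lists some of these schemes. Chen, Lian, Mao, and Zhang~\cite{CLMZ24} and Mao~\cite{Mao24} reached $\Ot(n+(1/\eps)^2)$ time. This is optimal if $(\min,+)$-convolution requires quadratic time~\cite{CMWW19,KPS17}, a hypothesis that Alman and Vassilevska Williams~\cite{AV26} have now refuted. We fix $\rho\in(1,2]$ such that two sequences of $\ell$ integers with $b$ bits each can be $(\min,+)$-convolved in $\ell^{\rho}(b+\log\ell)^{O(1)}$ time. With randomization one can take $\rho=1.9602$~\cite[Lemma~3.6]{Zhou26}. Chen, Lian, Mao, and Zhang~\cite{CLMZ26} have turned such algorithms into truly subquadratic FPTASes.

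\begin{table}[ht]
\centering
\caption{Approximation schemes for Knapsack. The last two rows are raised to the power $1+\delta$. The entry for~\cite{CLMZ26} is from its randomized version; another version gives a deterministic reduction.}\label{tab}
\begin{tabular}{lll}
\toprule
Running time & Error & Reference\\
\midrule
$\Ot(n+(1/\eps)^4)$ & $\eps\,\OPT$ & Ibarra and Kim~\cite{IK75}\\
$\Ot(n+(1/\eps)^{12/5})$ & $\eps\,\OPT$ & Chan~\cite{Chan18}\\
$\Ot(n+(1/\eps)^{11/5})$ & $\eps\,\OPT$ & Deng, Jin, and Mao~\cite{DJM23}\\
$\Ot(n+(1/\eps)^{2})$ & $\eps\,\OPT$ & Chen et al.~\cite{CLMZ24}, Mao~\cite{Mao24}\\
$\Ot(n+(1/\eps)^{1+\rho/2})$ & $\eps\,\OPT$ & Chen et al.~\cite{CLMZ26}\\
$n+(n/\eps)^{2/3}+(1/\eps)^{\rho}$ & $\eps p_{\max}$ & Theorem~\ref{thm:main}\\
$n+(1/\eps)^{\rho}$ & $\eps p_{\max}+\eps^{\rho-2/3}\OPT$ & Corollary~\ref{cor}\\
\bottomrule
\end{tabular}
\end{table}

The error $\eps\,\OPT$ says little when the optimum has many items. The greedy algorithm already loses at most $p_{\max}=\max_ip_i$, so it meets the guarantee whenever $\OPT\ge p_{\max}/\eps$. To improve on greedy for every instance, the error should be a fraction of one item. An FPTAS with precision $\eps/n$ achieves this, but then $n/\eps$ replaces $1/\eps$ in the running time. We know of no better bound in the literature.

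\begin{quote}
Can Knapsack be approximated within $\eps p_{\max}$ about as fast as within $\eps\,\OPT$?
\end{quote}

\begin{theorem}\label{thm:main}
For every constant $\delta>0$, a feasible set of profit at least $\OPT-\eps p_{\max}$ can be found in
\[
O\bigl((n+(n/\eps)^{2/3}+(1/\eps)^{\rho})^{1+\delta}\bigr)
\]
time. The same holds if a feasible set must also contain at most $k$ items. The algorithm is deterministic if the convolution algorithm is, and otherwise succeeds with high probability.
\end{theorem}

The running time is $O((n+1/\eps)^{1.961})$ for the value of $\rho$ above. It is also $O((n+(1/\eps)^2)^{1+\delta})$ with the naive convolution algorithm.

The theorem falls short of the ideal bound $\Ot(n+(1/\eps)^\rho)$ in two ways. One is the constant $\delta$. The other is the middle term, which dominates only if $(1/\eps)^{3\rho/2-1}<n<(1/\eps)^2$, and then by a factor of at most $(1/\eps)^{(2-\rho)/3}$. That term can be traded for a small relative error.

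\begin{corollary}\label{cor}
For every constant $\delta>0$, Knapsack can be approximated with error $\eps p_{\max}+\eps^{\rho-2/3}\OPT$ in $O((n+(1/\eps)^\rho)^{1+\delta})$ time.
\end{corollary}

For $\rho\ge5/3$ this is in particular an FPTAS with exponent arbitrarily close to $\rho$. Our contribution is the stronger guarantee, rather than the exponent for relative error.

\subsection{Technique Overview}
Earlier schemes round every profit. We cannot, because a solution may differ from greedy in far more than $1/\eps$ items, and each of them would pay a rounding error. Instead we keep the profits and move the point of reference. We compute exactly a number of base solutions, and round only the few items on which a solution differs from its base.

\paragraph{Proximity with Bundles} We generalize the problem to items that are vectors, with one real coordinate and a constant number of integer coordinates. Given a basic solution of the linear relaxation, we try to collect a few cheap sets of items, called bundles, whose sums reach every nearby target up to a small modulus. If we succeed, any solution far from the base can be replaced by the base, some bundles, and a few single items. These are found by convolution.

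\paragraph{Lifting} If we fail, Fourier analysis shows that the cheap items lie near a lattice. We record their position in that lattice as a new integer coordinate and recurse. The new instance has much smaller items, so this happens only a constant number of times.

\paragraph{Covering by Caps} The remaining solutions have almost the cost of the relaxation. They lie in small caps of its epigraph, and we recurse on each cap. The caps can be chosen so that their total volume hardly exceeds the volume we started with.

\subsection{Further Related Work}
\paragraph{Exact Algorithms} For integer profits and $\eps<1/p_{\max}$, the additive guarantee forces optimality. Bringmann~\cite{Bri24} and Jin~\cite{Jin24} gave nearly quadratic exact algorithms for small items, and Zhou~\cite{Zhou26} gave a truly subquadratic one. Chen, Mao, and Zhang~\cite{CMZ26a,CMZ26b} solve bounded integer programs with few constraints, which is the exact problem closest to our generalization. We do not use these results, and we claim nothing new for the exact problem. The $3$SUM algorithms behind the bounds on $\rho$ are still improving~\cite{SUM26}.

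\paragraph{Other Approximation Schemes} Error $\eps p_{\max}$ has been studied for load balancing~\cite{BRVW21}. Under a cardinality constraint, the FPTAS of Li and Lee~\cite{LL19} takes $\Ot(n+\min\{k,1/\eps\}^2/\eps^2)$ time.

\paragraph{Borrowed Ideas} Proximity from additive combinatorics follows~\cite{CLMZ24,Bri24,Jin24}, and the Fourier analysis of subset sums goes back at least to~\cite{CFG89}. Recursing along a flat direction is Lenstra's idea~\cite{Len83}. Our covering is a variant of the economic cap covering of B\'ar\'any and Larman~\cite{BL88}. Adding few items by color coding and convolution is as in~\cite{CMWW19}.

\subsection{Paper Outline}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:tables} sets up the generalized problem. Section~\ref{sec:reduce} reduces Knapsack to it. Section~\ref{sec:prox} proves the proximity result, Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:concl} concludes.

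\section{Notation}\label{sec:notation}
Let $m=n+1/\eps$. We assume that the input integers have $\log^{O(1)}m$ bits, and $\Ot$ hides powers of $\log m$. For numbers or vectors $a_i$ we write $a(S)=\sum_{i\in S}a_i$ and $a(z)=\sum_iz_ia_i$, and we identify sets with their indicator vectors. The distance from $\alpha$ to the nearest integer is $\langle\alpha\rangle$. We write $x\approx_Ey$ if $x$ and $y$ differ only in the first coordinate, and by at most $E$.

Fix a small constant $\delta_0>0$ and let $\bar d=\lceil3/\delta_0\rceil+3$. All dimensions will be at most $\bar d$. Let $K$, $R$, $h$, $g$ be the largest powers of two not exceeding $m^{\delta_0}$, $K^{1/(100\bar d)}$, $R^{1/(100\bar d)}$, $h^{1/(100\bar d)}$, respectively. Put
\[
H=h^{\bar d},\qquad \sigma=\frac{K}{gR},\qquad \eta=\frac{R^5}{K}.
\]
Thus $g\ll h\le H$, $H^{100}\le R$, and $\sigma,1/\eta\ge K^{0.9}$. The letter $C$ denotes a constant that depends only on $\delta_0$ and may change between occurrences. Hidden constants may also depend on $\delta_0$, except that \emph{the exponent in $K^{O(1)}$ is absolute}. We may assume that $m$ is large, so $g$ exceeds every power of $\log m$ that occurs.

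\section{Approximating for All Targets}\label{sec:tables}
A \emph{box instance} of dimension $d$ has a group $G=\R\times\Z^{d-1}$ and a box $Q=\prod_j[-L_j,L_j]$, where the $L_j$ are positive integers. Each item has a vector $v_i\in Q\cap G$ and an integer weight $w_i$ of either sign. The \emph{volume} of the instance is $V=\prod_jL_j$, and its \emph{size} is $N=K^dV$. We use the dual norms
\[
\|x\|=\max_j|x_j|/L_j,\qquad \|\xi\|^*=\textstyle\sum_jL_j|\xi_j|.
\]
A \emph{unit cell} is a set $x+[0,1)e_1$ with $x\in\Z^d$.

A \emph{table with error $E$} stores, for some points $x\in\Z^d$, a set $T(x)$ with $v(T(x))\approx_Ex$ and its weight. Sets are stored by pointers. The table \emph{covers} a set $X$ if $w(T(x))\le w(X)$ for some $x\approx_Ev(X)$. We need only $\|v(X)\|\le CK$ and $E=K^{O(1)}$, so every table is confined to a box with $K^{O(1)}N$ points. Tables are united by keeping the lightest set at each point.

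\emph{Flipping} an instance at a set $Y$ negates $v_i$ and $w_i$ for $i\in Y$. We write $u_i$ for the resulting vectors, so $v(Y\sd S)=v(Y)+u(S)$. A table for the flipped instance gives one for the original instance, with error larger by $1$.

\paragraph{Representing the Items} We cannot list the items of every instance in the recursion. A \emph{range} is the set of input items whose index lies in an interval and whose pair (profit, weight) lies in a convex polygon. The polygon has $\Ot(1)$ sides, each open or closed, and may be degenerate. A \emph{query} returns the number, total profit, and total weight of the items in a range. We count a query as one step until Section~\ref{sec:together}.

The items of an instance are partitioned into \emph{pieces}. A piece is either a single artificial item, or a range whose profits lie in a unit interval. On such a range, $v_i$ is $\pm p_ie_1$ plus a constant, and $w_i$ is the input weight times a fixed sign. We maintain that each unit cell meets $\Ot(K)$ pieces. A set is \emph{simple} if it consists of $K^{O(1)}$ ranges in each piece. A \emph{form} on a simple set is a function of the items that is affine in profit and weight on each of these ranges. All numbers will have $\Ot(1)$ bits, because the recursion has constant depth.

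\begin{lemma}\label{lem:lp}
Given $O(1)$ forms on a simple set $J$, each of the following takes $K^{O(1)}V$ time.
\begin{enumerate}
\item Solve a linear program over $z\in[0,1]^J$ whose objective and $O(1)$ constraints are given by the forms, and find optimal dual multipliers.
\item Given $z$ that is constant on the ranges, make all but $O(1)$ coordinates integral, preserving the value of every form and not enlarging the support.
\item Split $J$ into $2^j\le K$ parts $J'$, each with $|a(J')-2^{-j}a(J)|\le C\max_{i\in J}|a_i|$ for every form $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The values of the forms on $[0,1]^J$ make up a polytope of constant dimension. A linear function is maximized over it by taking the items on which one form is positive, which costs one query per range. By the equivalence of optimization and separation~\cite[Chapter~6]{GLS88}, $\Ot(1)$ such rounds solve the program and its dual, and write the optimum as a convex combination of $O(1)$ vertices. The solution is therefore constant on the cells of $O(1)$ lines in each range.

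(ii) Give each range one variable. While there are more fractional variables than forms, move along a linear dependency among $O(1)$ of them until one becomes integral. Then halve each remaining fractional range by index, and repeat $O(\log m)$ times.

(iii) Apply (ii) to $z\equiv1/2$ and recurse. Each halving also halves the inherited error.
\end{proof}

A rounded solution cuts each piece into $\Ot(1)$ ranges. Every set constructed below is described by $\Ot(1)$ lines and $K^{O(1)}$ index thresholds per piece, and is therefore simple.

\begin{lemma}\label{lem:few}
Let the sets of a table $T$ be disjoint from a simple set $J$. In $K^{O(1)}N^\rho$ time we can compute a table, with error larger by $K^{O(1)}$, that covers $X\cup S$ whenever $T$ covers $X$, $S\subseteq J$, and $|S|\le k=CK$.
\end{lemma}
\begin{proof}
Keep the $k$ lightest items of $J$ in each unit cell; binary search finds them. Replacing $S$ by kept items from the same cells does not increase its weight and costs error $k$. Number the kept items. The product of the differences of $k$ such numbers has $O(k^2\log m)$ prime divisors. Hence the items of $S$ are distinct modulo one of the first $O(k^2\log m)$ primes.

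For each of these primes, process the residue classes in turn. A class gives a table with error $1$, holding the empty set and the lightest item of each unit cell. Combine it with the current table by one $(\min,+)$-convolution, after flattening the box with a padding factor $2^d$. Witnesses are obtained by appending indices to the weights as low-order digits. Finally unite the tables of all primes.
\end{proof}

\section{Reducing the Problem}\label{sec:reduce}
The reduced problem is the following.
\begin{quote}
Given a box instance, compute a table with error $K^{O(1)}$ that covers every set $X$ with $\|v(X)\|\le K$.
\end{quote}

\paragraph{Creating Subinstances} Our recursion produces items in a general symmetric body. The next lemma restores the box shape.

\begin{lemma}\label{lem:box}
Let $P\subset\R^d$ be a full-dimensional symmetric polytope with $O(1)$ facets and $e_1\in P$. In $\Ot(1)$ time we can find a subspace $U\supseteq P\cap G$, a basis $b_1=e_1,b_2,\dots,b_{d'}$ of $U$ with $G\cap U=\R b_1+\sum_{j\ge2}\Z b_j$, and positive integers $L'_j$, such that $Q'=\{\sum_jx_jb_j:|x_j|\le L'_j\}$ satisfies $P\cap U\subseteq Q'\subseteq CP$.
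\end{lemma}
\begin{proof}
Project $P$ along $e_1$, and let $|\cdot|$ be the norm of the projection. Basis reduction~\cite{LLL82}, applied to an approximating ellipsoid, gives a basis $\bar b_j$ of $\Z^{d-1}$ with $\max_j|x_j|\,|\bar b_j|\le C'|\sum_jx_j\bar b_j|$ for a constant $C'$. Vectors with $|\bar b_j|>C'$ have coefficient zero in every lattice point of the projection, so drop them. Lift each other $\bar b_j$ to $b_j\in G$ with $P$-norm $|\bar b_j|$, and put $L'_j=\lceil C'/|\bar b_j|\rceil$. If $x=\sum_jx_jb_j\in P$, then $|x_j|\le L_j'$ for $j\ge2$, and hence $x_1e_1\in CP$. So we can take $L'_1$ to be a constant multiple of the largest $s$ with $se_1\in P$, rounded up.
\end{proof}

Thus a set $J$ of items with $u_i\in P$ becomes a box instance, the \emph{child} $(J,P)$. Its table covers every $S\subseteq J$ with $u(S)\in KP$. Let $\mu$ be the Haar measure of $G$ (length times counting measure). Let $\vol_U$ be the volume on $U$ in the coordinates $b_j$. The volume and size of the child satisfy
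\begin{equation}\label{eq:child}
V'\le\mu(CP),\qquad N'\le\mu(CKP),\qquad V'\le C\vol_U(P\cap U).
\end{equation}
We will always flip at a rounded solution and define $J$ by $O(1)$ inequalities between forms. A unit cell of the child is a unit segment of the parent, so it again meets $\Ot(K)$ pieces.

\paragraph{Adding Artificial Items} Call the given items \emph{ordinary}. We add $K$ \emph{dummy} copies of each of $e_1$ and $-e_1$, with weight $0$. We also add $3K$ \emph{heavy} copies of each $\pm L_je_j$, with weight $1+\sum_i|w_i|$, the sum being over ordinary items. A set containing a heavy item weighs more than every set without one, so such entries can be recognized and deleted from a table. Removing dummies from the remaining entries increases the error by at most $K$. It therefore suffices to cover the sets of ordinary items in the enlarged instance.

\begin{lemma}\label{lem:reduce}
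To approximate Knapsack within $\eps p_{\max}$, with or without a cardinality constraint, it suffices to solve one box instance with $d\le2$ and $V=K^{O(1)}/\eps$.
\end{lemma}
\begin{proof}
Let $E=K^{O(1)}$ bound the error of the table, and scale the profits so that $p_{\max}=L_1=\lceil2E/\eps\rceil$. Without a cardinality constraint let $v_i=p_i$. With one, add $k\le n$ items of zero profit and weight, require exactly $k$ items, and let $v_i=(p_i,1)$ and $L_2=1$. Round down an optimal vertex of the linear relaxation to a set $Y$. At most two coordinates are fractional, so an optimal set $X$ has $\|v(X)-v(Y)\|\le2$.

Solve the instance flipped at $Y$, whose pieces come from the unit intervals of profit. Among the entries that give a feasible set, return the one with the largest first coordinate. Since $X\sd Y$ is covered, the profit is at least $\OPT-2E$.
\end{proof}

\section{A Proximity Result}\label{sec:prox}
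Fix an enlarged box instance with item set $I$. Thanks to the heavy items, the convex function
\[
F(x)=\min\{w(z):z\in[0,1]^I,\ v(z)=x\}
\]
is finite on $3KQ$. For $\lambda\in\R^d$ let
\[
\ell_\lambda(x)=\lambda\cdot x+\sum_i\min\{0,w_i-\lambda\cdot v_i\},\qquad
c_i=|w_i-\lambda\cdot v_i|,\qquad I_\lambda=\{i:w_i<\lambda\cdot v_i\}.
\]
We call $c_i$ the \emph{cost} of $i$. By duality $F=\max_\lambda\ell_\lambda$. Every set $X$ satisfies
\begin{equation}\label{eq:excess}
w(X)=\ell_\lambda(v(X))+c(X\sd I_\lambda),
\end{equation}
and the same identity holds for fractional solutions. We call the last term the \emph{excess}.

Partition $KQ$ into $g^d$ \emph{blocks} $\beta=t+(K/g)Q$; from now on $t$ denotes the center of a block. Let $\beta^+=t+A(K/g)Q$, where $A\ge80d^2$ is a constant power of two. We first choose multipliers for the blocks.

\begin{lemma}\label{lem:caps}
In $K^{O(1)}N$ time we can select some blocks, give each selected block a pair $(\lambda,\Gamma)$ with $\Gamma\ge0$, and assign one of these pairs to every block, so that the following hold with $C_1=8(d+1)$.
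\begin{enumerate}
\item For every block, $F-\ell_\lambda\le C_1\Gamma$ on $\beta^+$. For a selected block, $F-\ell_\lambda\le\Gamma$ on $\beta^+$.
\item The \emph{caps} $Z=\{x\in3KQ:F(x)-\ell_\lambda(x)\le2\Gamma\}$ of the pairs with $\Gamma>0$ have volume at most $CN/g$ each, and $\Ot(N)$ in total.
\end{enumerate}
\end{lemma}
\begin{proof}
We first construct a candidate pair for each block. Let $\lambda'$ be an optimal multiplier at $t$. Let $\Gamma'$ be the maximum of $F-\ell_{\lambda'}$ on $\beta^+$, attained at a vertex $t''$. If $\Gamma'=0$, take $(\lambda',0)$. Otherwise let $\lambda''$ be optimal at $t''$, and put $\Delta=\ell_{\lambda''}-\ell_{\lambda'}$. Since $\Delta(t)\le0$ and $\Delta(t'')=\Gamma'$, the oscillation $o$ of $\Delta$ on $\beta^+$ is at least $\Gamma'$. Let $\alpha=\Gamma'/(2o)$ and $\bar\ell=\ell_{\lambda'}+\alpha\Delta$. Then
\[
F-\bar\ell\le\tfrac32\Gamma'\ \text{ on }\beta^+,\qquad
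F-\bar\ell\ge\max\{-\alpha\Delta,(1-\alpha)\Delta\}\ge\alpha|\Delta|\ \text{ on }3KQ.
\]
Take $\lambda=(1-\alpha)\lambda'+\alpha\lambda''$ and a power of two $\Gamma\in[\frac32\Gamma',3\Gamma')$. As $\ell_\lambda$ is concave in $\lambda$ and $\ell_\lambda\le F$, the difference $\ell_\lambda-\bar\ell$ is a constant in $[0,\frac32\Gamma']$. Hence $F-\ell_\lambda\le\Gamma$ on $\beta^+$, and $Z\subseteq\{|\Delta|\le15o\}$. The oscillation of $\Delta$ on $3KQ$ is $3go/A$, so $\vol Z\le CN/g$.

Now process the blocks in turn. If a pair selected earlier satisfies $F-\ell_\lambda\le C_1\Gamma$ at the vertices of $\beta^+$, assign it to $\beta$. Otherwise select $\beta$ with its candidate. This gives (i).

Let $Z^\circ$ be $Z$ shrunk by a factor $2$ about its centroid. Suppose that pairs $a$ and $b$ with the same $\Gamma$ are selected in this order, and that $x\in Z_a\cap Z_b^\circ$. On $Z_b$, the affine function $\ell_b+2\Gamma-\ell_a$ is at least $F-\ell_a\ge0$. At $x$ it is at most $4\Gamma$, so at the centroid of $Z_b$ it is at most $8\Gamma$. A nonnegative affine function on a convex body is at most $d+1$ times its value at the centroid. So $F-\ell_a\le C_1\Gamma$ on $Z_b\supseteq\beta_b^+$, and $b$ would not have been selected. Thus the sets $Z^\circ$ are disjoint for each of the $\Ot(1)$ values of $\Gamma$, which gives (ii).
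\end{proof}

Fix a block $\beta$ and its pair $(\lambda,\Gamma)$. For $x\in\beta^+$, apply Lemma~\ref{lem:lp}(ii) to an optimal solution for $F(x)$, and set the fractional coordinates as in $I_\lambda$. This gives a set $Y_x$ with $\|v(Y_x)-x\|\le C$ and excess at most $F(x)-\ell_\lambda(x)\le C_1\Gamma$. The \emph{base} of the block is $Y=Y_t$, and $u_i$ denotes the vectors flipped at $Y$.

The \emph{residual cost} $\bar c(X)$ of a set $X$ is the sum $c(X\sd I_\lambda)$ without its $H$ largest terms. If $\lambda_1\ne0$, then $I_\lambda$ contains $K$ dummies of cost $|\lambda_1|$. So every set $X$ of ordinary items has
\begin{equation}\label{eq:dummy}
\bar c(X)\ge K|\lambda_1|/2.
\end{equation}

Let $\gamma\ge C_2\Gamma$, where $C_2=8(2d+1)C_1$, and let $J_\gamma=\{i:c_i\le\gamma/K\}$. A \emph{frequency} is a vector $\theta\in\R^d$ with $|\theta_1|\le\eta$. Let $\Psi$ be the set of $\psi\in\R^d$ such that $\psi_1=0$ and $a\psi\in\Z^d$ for some positive integer $a\le h$. Modulo $\Z^d$ it has at most $h^d$ elements. Given $\theta$, let $\phi_i\in[-\frac12,\frac12]$ be congruent to $\theta\cdot u_i$ modulo $1$. We say that
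\begin{itemize}
\item $\theta$ is \emph{minor} if $\|\theta-\psi\|^*>1/R$ for all $\psi\in\Psi$, and that
\item $\theta$ is \emph{flat} if $|\phi(z)|\le R^3$ for all $z\in[0,1]^{J_\gamma}$ with $c(z)\le\gamma/R$ and $\|u(z)\|\le\sigma$.
\end{itemize}

\begin{lemma}\label{lem:prox}
In $K^{O(1)}N$ time we can compute one of the following.
\begin{enumerate}
\item A minor flat frequency.
\item Fewer than $R^2$ disjoint simple sets $B$, called \emph{bundles}, with $\sum_B\|u(B)\|\le K$ and the following property. Let $X$ be a set of ordinary items with $v(X)\in\beta$ and $\bar c(X)\ge\gamma$. Then there is $X'$ with $v(X')\approx_\sigma v(X)$ and $w(X')\le w(X)$, such that $X'\sd Y$ is a disjoint union of bundles and at most $H$ further items.
\end{enumerate}
\end{lemma}

The proof relies on the next lemma. Let $\tau_0$ be a sufficiently large constant power of two. A \emph{scale} is a power of two $\tau\in[\tau_0,\sigma]$. A vector $b$ is \emph{steering of kind $(j,\pm,\tau)$} if $\|b\mp\tau L_je_j\|\le\tau/(4d)$.

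\begin{lemma}\label{lem:absorb}
Consider a family of vectors in $G$ of norm at most $2\sigma$. Suppose that it consists of at least $9dR$ steering vectors of each kind, and at most $H^{12}\log^2m$ \emph{absorbing} vectors with the following property.
\begin{itemize}
\item[$(*)$] If a frequency $\theta$ has $\|\theta-\psi\|^*>2/R$ for all $\psi\in\Psi$, then $\langle\theta\cdot b\rangle\ge h^{-2}/2$ for at least $H^{11}$ absorbing vectors $b$.
\end{itemize}
Then $G$ has a subgroup $G'$ of index at most $H$ such that, after any $H$ vectors are deleted, every $x\in G'$ with $\|x\|\le2K/g$ satisfies $x\approx_\sigma x'$ for some subset sum $x'$ of the family.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:prox}]
\emph{Steering bundles.} For each of the $2d$ points $x=t\pm A(K/g)L_je_j$, consider the set $Y\sd Y_x$. Its vector is within $C$ of $x-t$. The union of these sets has cost at most $(2d+1)C_1\Gamma\le\gamma/8$.

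By Lemma~\ref{lem:lp}(iii), split the union into $a$ classes, where $2d\le a<4d$, so that each class receives a $1/a$ share of the vector of each set. Restrict each set to its own class; the sets are now disjoint. Split each into $AR/(2a)\ge10dR$ parts, whose vectors are within $C$ of $\pm2\sigma L_je_j$. Halve each part repeatedly, setting one half aside each time. This gives at least $10dR$ steering bundles of each kind, and $O(R\log K)$ in all.

\emph{Absorbing bundles.} Consider the $O(N)$ frequencies with $\theta_j\in\frac1{KL_j}\Z$ and $|\theta_j|\le\frac12$ for all $j$. In each round, search them for a minor $\theta$ such that fewer than $H^{11}$ absorbing bundles have $\langle\theta\cdot u(B)\rangle\ge h^{-2}$. If there is none, stop. Otherwise test by linear programming whether $\theta$ is flat, and return it if so.

If $\theta$ is not flat, we have a vector $z$ that violates the definition. The current bundles and the set of unused items form at most $R^2$ parts. Restricting $z$ to each part gives a point $(u,c,\phi)\in\R^{d+2}$. By Carath\'eodory's theorem, the average of these points is a convex combination of at most $d+3$ of them. So there is $z'\le z$, supported on at most $d+3$ parts, with
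\[
c(z')\le\gamma/R,\qquad\|u(z')\|\le\sigma,\qquad|\phi(z')|>R.
\]
Dissolve the bundles among these parts, and create $H^{12}$ absorbing bundles as follows. Let $\kappa\le1/8$ be a small positive constant.
\begin{itemize}
\item If $H^{12}$ items in the support of $z'$ have $|\phi_i|\ge\kappa$, make them singleton bundles.
\item Otherwise remove all such items from the support, and scale $z'$ down so that $|\phi(z')|=H^{12}/4$. Apply Lemma~\ref{lem:lp}(ii), round down, and split the result into $H^{12}$ bundles by Lemma~\ref{lem:lp}(iii). Each has $|\phi(B)|=\frac14\pm C\kappa$.
\end{itemize}
In both cases the new bundles have $\langle\theta\cdot u(B)\rangle\ge\kappa$, norm at most $\sigma$, and total cost at most $\gamma/R$.

\emph{The number of rounds.} Suppose that $s=\lfloor\log^2m\rfloor$ rounds are completed, with frequencies $\theta^1,\dots,\theta^s$. Since $H^{12}>s(H^{11}+d+3)$, each round $j$ creates a bundle $B_j$ that is never dissolved and has $\langle\theta^{j'}\cdot u(B_j)\rangle<h^{-2}$ for all $j'>j$. Take a nontrivial combination of the $\theta^j$ with coefficients in $\{0,\pm1\}$, and let $j$ be its first nonzero position. Its product with $u(B_j)$ is at distance at least $\kappa-sh^{-2}>0$ from $\Z$. So the $2^s$ subset sums of the $\theta^j$ are distinct. But they lie in a grid with $m^{O(1)}$ points, a contradiction.

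\emph{Replacing $X$.} Suppose that the search stops without a flat frequency. The bundles then have total cost at most $\gamma/4$ and total norm at most $K$. At most $s(d+3)$ steering bundles were dissolved. Rounding a frequency to the grid moves it by at most $d/K$ in $\|\cdot\|^*$, and so changes $\theta\cdot u(B)$ by at most $2d\sigma/K\le h^{-2}/2$. Hence $(*)$ holds, and Lemma~\ref{lem:absorb} gives a subgroup $G'$.

Among any $H$ vectors, some nonempty subset has its sum in $G'$, by the pigeonhole principle on prefix sums. Remove such subsets from $X\sd Y$ until a set $E$ of fewer than $H$ items is left. Then $x=u(X\sd Y)-u(E)$ lies in $G'$ and has norm at most $K/g+C+H\le2K/g$. By Lemma~\ref{lem:absorb}, some union $S$ of bundles disjoint from $E$ has $u(S)\approx_\sigma x$. Let $X'=Y\sd(E\cup S)$, so that $v(X')\approx_\sigma v(X)$.

On $E$, the set $X'$ agrees with $X$. So its excess is at most $c(Y\sd I_\lambda)+c(S)\le\gamma/2$ plus the $H$ largest terms of $c(X\sd I_\lambda)$. By~\eqref{eq:excess} and~\eqref{eq:dummy},
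\[
w(X')-w(X)\le|\lambda_1|\sigma+\gamma/2-\bar c(X)\le0.\qedhere
\]
\end{proof}

\subsection{Tools from Additive Combinatorics}
\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
\emph{The subgroup.} Start with $G'=G$, and write $G'^\perp=\{\chi:\chi\cdot x\in\Z\text{ for all }x\in G'\}$. Suppose that some $\psi\in\Psi\setminus G'^\perp$ is nonintegral on fewer than $H^{10}$ of the remaining vectors. Discard those vectors, replace $G'$ by $\{x\in G':\psi\cdot x\in\Z\}$, and repeat. Each step multiplies the index by a factor between $2$ and $h$.

We claim that the index stays at most $h^d\le H$. By induction it is at most $h^{d+1}$ after a step, so only $O(H^{10}\log h)$ vectors have been discarded. Every $\chi\in G'^\perp$ is integral on all the others, so by $(*)$ it is within $2/R$ of $\Psi$. Elements of $G'^\perp$ that are distinct modulo $\Z^d$ differ modulo $1$ by at least $h^{-d-1}>4/R$ in some coordinate. So there are at most $h^d$ of them, as claimed.

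\emph{Large Fourier coefficients.} Delete any $H$ vectors. From the remaining ones, which all lie in $G'$, choose a subfamily $\mathcal A$ consisting of
\begin{itemize}
\item all absorbing vectors,
\item $H^{10}$ steering vectors of each kind, and
\item for each $\psi\in\Psi\setminus G'^\perp$ modulo $\Z^d$, $H^{10}/2$ vectors on which $\psi$ is not integral.
\end{itemize}
Then $|\mathcal A|\le H^{13}$. Let $\Theta=\{\chi+\xi:\chi\in G'^\perp,\ \|\xi\|^*\le1/\sigma\}$. We claim that each frequency $\theta\notin\Theta$ has $\langle\theta\cdot b\rangle\ge h^{-2}/2$ for at least $H^{10}/2$ vectors $b\in\mathcal A$.

By $(*)$ we may assume that $\theta=\psi+\xi$ with $\psi\in\Psi$ and $\|\xi\|^*\le2/R$. Let $\zeta=L_j|\xi_j|$ be the largest term of $\|\xi\|^*$. If $\sigma\zeta>1/(16dh)$, some scale $\tau$ has $1/(32dh)<\tau\zeta\le1/(16dh)$. A steering vector of kind $(j,+,\tau)$ has $\frac34\tau\zeta\le|\xi\cdot b|\le\frac54\tau\zeta$. Since $\psi\cdot b$ has denominator at most $h$, we get $\langle\theta\cdot b\rangle\ge|\xi\cdot b|\ge h^{-2}$.

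Otherwise $\|\xi\|^*\le1/(16h\sigma)$. Then $\psi\notin G'^\perp$, and $|\xi\cdot b|\le1/(8h)$ for all $b$. The vectors chosen for $\psi$ have $\langle\theta\cdot b\rangle\ge1/(2h)$. This proves the claim.

\emph{Covering a small box.} Take the sum of a uniformly random subset of $\mathcal A$. Add to its first coordinate $k=\lceil\log^2m\rceil$ independent variables, each uniform in $[-1/\eta,1/\eta]$, and note that $k/\eta\le\sigma$. The result has a continuous density $f$ with respect to $\mu$, supported on $G'$. Its Fourier transform on $\R\times(\R/\Z)^{d-1}$ satisfies
\[
|\hat f(\theta)|\le\min\Bigl\{1,\frac{\eta}{2\pi|\theta_1|}\Bigr\}^{k}\prod_{b\in\mathcal A}|\cos(\pi\theta\cdot b)|.
\]
The first factor handles $|\theta_1|>\eta$. For the other $\theta\notin\Theta$, use the claim and $|\cos\pi\alpha|\le e^{-\langle\alpha\rangle^2}$. It follows that the integral of $|\hat f|$ outside $\Theta$ is $m^{-\omega(1)}$. The measure of $\Theta$ is at most $H(2/\sigma)^d/V$. By Fourier inversion, for $x,x'\in G'$,
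\[
|f(x)-f(x')|\le\frac{2\pi\|x-x'\|}{\sigma}\cdot\frac{H(2/\sigma)^d}{V}+m^{-\omega(1)}.
\]
The support of $f$ lies in $3H^{13}\sigma Q$, so some $x_0$ in it has $f(x_0)\ge(CH^{13}\sigma)^{-d}/V$. Since $\sigma\ge K^{0.9}$ is far larger than $H^{13d+1}$, the density is positive at every $x\in G'$ with $\|x-x_0\|\le\tau_0$. Each such $x$ satisfies $x\approx_\sigma x'$ for some subset sum $x'$ of $\mathcal A$.

\emph{Steering.} Given $x\in G'$ with $\|x\|\le2K/g$, let $y=x-x_0$, so that $\|y\|\le3K/g$. While $\|y\|\ge\tau_0$, let $\tau$ be the largest scale not exceeding $\|y\|$, and let $j$ attain $\|y\|$. Subtract from $y$ an unused steering vector outside $\mathcal A$ with direction $j$, scale $\tau$, and the sign of $y_j$.

Each step decreases $\sum_j|y_j|/L_j$ by at least $\frac34\tau$. So the scale $\sigma$ is used at most $4dR$ times. When a smaller scale $\tau$ is first used, the sum is below $2d\tau$, so that scale is used at most $3d$ times. At least $8dR$ vectors of each kind are available, which is enough. At the end $y\in G'$ and $\|y\|<\tau_0$, and a subset of $\mathcal A$ supplies $x_0+y$.
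\end{proof}

\section{The Algorithm}\label{sec:alg}
Given a box instance, we add the artificial items and apply Lemma~\ref{lem:caps}. We then compute several tables and unite them.

Let $X$ be a set of ordinary items with $\|v(X)\|\le K$, and let $(\lambda,\Gamma)$ be the pair assigned to a block containing $v(X)$. We treat the cases $\bar c(X)<2C_2\Gamma$ and $\bar c(X)\ge2C_2\Gamma$ separately. Whenever we create a child $(J,P)$, we solve it recursively and then use Lemma~\ref{lem:few} to add up to $CK$ flipped items from outside $J$.

\subsection{Dealing with Solutions of Small Residual Cost}
\begin{lemma}\label{lem:small}
We can create children of dimension at most $d$ that yield a table covering every $X$ with $\bar c(X)<2C_2\Gamma$. Each has $V'\le CV$ and $N'\le CN/g$, and their total size is $\Ot(N)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:dummy}, we need only the pairs with $\Gamma>0$ and $K|\lambda_1|\le4C_2\Gamma$. We create one child for each. Let $Z$ be the cap, and flip at the base $Y$ of the \emph{selected} block of the pair. The excess of $Y$ is at most $\Gamma$. For every set $S$ and every $a\ge1$,
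\begin{equation}\label{eq:cap}
c(S)\le a\Gamma\ \text{ and }\ \|u(S)\|\le aK\quad\Longrightarrow\quad u(S)\in a(Z-Z).
\end{equation}
Indeed, flipping a $1/a$ fraction of each item of $S$ gives a fractional solution with excess at most $2\Gamma$ and vector in $3KQ$. So both $v(Y)$ and $v(Y)+u(S)/a$ lie in $Z$.

Compute a parallelotope $P_0=\{x:|\xi_j\cdot x|\le1\text{ for }j\le d\}$ with $Z-Z\subseteq P_0\subseteq C(Z-Z)$. To do so, successively choose $\xi_j$ orthogonal to $x_1,\dots,x_{j-1}$, let $x_j$ maximize $\xi_j\cdot x$ over $Z-Z$, and normalize so that $\xi_j\cdot x_j=1$. The matrix $(\xi_j\cdot x_k)$ is triangular, with unit diagonal and entries in $[-1,1]$, so its inverse is bounded. For a large constant $C_3$, let
\[
P=(C_3/K)P_0,\qquad J=\{i:c_i\le\Gamma/K,\ u_i\in P\}.
\]
Applying~\eqref{eq:cap} to $K$ dummies with the same flipped vector shows that $e_1\in P$.

By~\eqref{eq:cap} with $a=1$, fewer than $K$ items of cost at most $\Gamma/K$ violate any one facet of $P_0/K$. Apart from $H$ items, $X\sd Y$ has cost at most $(2C_2+1)\Gamma$. Hence $X\sd Y$ has at most $CK$ items outside $J$, where $C$ does not depend on $C_3$. The set $S=(X\sd Y)\cap J$ therefore has $c(S)\le C\Gamma$ and $\|u(S)\|\le CK$. By~\eqref{eq:cap}, $u(S)\in KP$ if $C_3$ is large enough. So the child covers $S$, and Lemma~\ref{lem:few} adds the rest of $X\sd Y$.

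Since $P\subseteq CQ$, we have $V'\le CV$. Since $Z-Z\supseteq Q$, the Rogers--Shephard inequality $\vol(Z-Z)\le4^d\vol Z$ and~\eqref{eq:child} give
\[
N'\le\mu(C(Z-Z))\le\vol(C(Z-Z)+Q)\le C\vol Z.
\]
Lemma~\ref{lem:caps}(ii) completes the proof.
\end{proof}

\subsection{Dealing with Solutions of Large Residual Cost}
If $\bar c(X)\ge2C_2\Gamma$, then $\gamma\le\bar c(X)\le2\gamma$ for some $\gamma\ge C_2\Gamma$ that is zero or a power of two. There are $\Ot(1)$ possible values of $\gamma$. For every block and every such value, we flip at the base $Y$ of the block and apply Lemma~\ref{lem:prox}.

\begin{lemma}\label{lem:direct}
If Lemma~\ref{lem:prox} returns bundles, then in $K^{O(1)}N^\rho$ time we can compute a table with error $K^{O(1)}$ that covers every $X$ with $v(X)\in\beta$ and $\bar c(X)\ge\gamma$.
\end{lemma}
\begin{proof}
Start from the empty set and process the bundles in turn. For each, unite two tables. One adds the whole bundle, and the other adds at most $H$ of its items by Lemma~\ref{lem:few}. Finally add at most $H$ items that lie in no bundle. The partial sums of $X'\sd Y$ have norm at most $K+H$. So we cover the set $X'$ of Lemma~\ref{lem:prox}, and hence $X$.
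\end{proof}

\begin{lemma}\label{lem:lift}
If Lemma~\ref{lem:prox} returns a minor flat frequency $\theta$, then one child yields a table covering every $X$ with $v(X)\in\beta$ and $\bar c(X)\le2\gamma$. This child has $V'\le CV$, and either
\begin{enumerate}
\item its dimension is at most $d$ and $N'\le CN/h$, or
\item its dimension is $d+1$ and $V'\le C\eta V$, so that $N'\le CR^5N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift item $i$ to $(u_i,\theta\cdot u_i-\phi_i)\in G\times\Z$, and let
\[
J=\{i\in J_\gamma:|\phi_i|\le\eta\},\qquad P=\{(x,y):\|x\|\le7,\ |\theta\cdot x-y|\le\eta\}.
\]
Then $P$ contains $e_1$ and the lifted items of $J$. Scaling by $1/(7gR)$ and using flatness, we see that every $S\subseteq J_\gamma$ satisfies
\begin{equation}\label{eq:flat}
c(S)\le4\gamma\ \text{ and }\ \|u(S)\|\le7K\quad\Longrightarrow\quad|\phi(S)|\le7gR^4\le\eta K.
\end{equation}
In particular, fewer than $K$ items of $J_\gamma$ have $\phi_i>\eta$, and fewer than $K$ have $\phi_i<-\eta$.

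Apart from $H$ items, $X\sd Y$ has cost at most $3\gamma$. So it has at most $3K+H$ items outside $J_\gamma$, and at most $6K$ outside $J$. The set $S=(X\sd Y)\cap J$ thus satisfies the hypothesis of~\eqref{eq:flat}, and its lifted vector lies in $KP$. The child covers $S$. We forget the last coordinate and add the rest of $X\sd Y$ by Lemma~\ref{lem:few}.

It remains to bound the child. A group element $(x,y)\in CP$ is determined by $x$, so $V'\le CV$ by~\eqref{eq:child}. If $d'<d$, this gives $N'\le CN/K$. If $d'=d+1$, then $V'\le C\vol P\le C\eta V$. If $d'=d$, then $U$ is a rational hyperplane containing $e_1$, and there are two cases.

Suppose that $U=U_0\times\R$. Then $\vol_U(P\cap U)=2\eta\vol_{U_0}(7Q\cap U_0)$. The last volume is the average measure of $G\cap U_0$ in translates of $7Q\cap U_0$, so it is at most $\mu(14Q)$. Hence $V'\le C\eta V\le CV/h$.

Otherwise $U=\{(x,\psi\cdot x)\}$ for a rational vector $\psi$ with $\psi_1=0$. Let $a$ be its least common denominator. The group elements of $U$ project onto a subgroup of $G$ of index $a$, so
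\[
V'\le\frac Ca\vol\{x\in7Q:|(\theta-\psi)\cdot x|\le\eta\}\le\frac{CV}a\min\Bigl\{1,\frac{\eta}{\|\theta-\psi\|^*}\Bigr\}.
\]
Since $\theta$ is minor, $a>h$ or $\|\theta-\psi\|^*>1/R$. In both cases $V'\le CV/h$.
\end{proof}

\subsection{Putting Things Together}\label{sec:together}
\begin{lemma}\label{lem:total}
On the instance of Lemma~\ref{lem:reduce}, the recursion has constant depth, all dimensions are less than $\bar d$, and the total size of all instances is $K^{O(1)}/\eps$.
\end{lemma}
\begin{proof}
For small $\delta_0$, the root has volume at most $m^2$. Its size is $N_0=K^{O(1)}/\eps$. Consider a path with $a$ steps of type (ii) in Lemma~\ref{lem:lift} and $b$ other steps. Its dimension is at most $2+a$. Volumes and sizes are at least $1$, so as long as our estimates apply,
\[
g^b\le C^{a+b}R^{5a}N_0\qquad\text{and}\qquad K^{0.9a}\le C^{a+b}m^2.
\]
The estimates apply up to and including the first step at which $a>3/\delta_0$. Until then, the first inequality bounds $b$ by a constant, and the second shows that this step cannot occur. This proves the first two claims.

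An instance has $\Ot(g^d)$ children from Lemma~\ref{lem:lift}. So its children of type (ii) have total size at most $R^6N$, and all its other children have total size $\Ot(N)$. Summing over the constantly many sequences of step types gives $\Ot(R^{6\bar d}N_0)\le\Ot(KN_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:small}--\ref{lem:lift}, the algorithm solves the reduced problem. Each level adds $K^{O(1)}$ to the error, and the depth is constant. An instance of size $N$ takes $K^{O(1)}N^\rho$ time and $K^{O(1)}N$ queries, not counting its children. By Lemma~\ref{lem:total}, the totals are $K^{O(1)}(1/\eps)^\rho$ time and $q=K^{O(1)}/\eps$ queries.

For $n$ weighted points in the plane and $n\le s\le n^2$, there is a deterministic structure, built in $O(s^{1+\delta_0})$ time, that sums the weights in a triangle in $O(n^{1+\delta_0}/\sqrt s)$ time~\cite{CSW92,Mat93}. Triangulate the polygons. Handle index intervals by a balanced tree whose nodes receive storage proportional to their size. Choosing $s$ as close to $(nq)^{2/3}$ as allowed, all queries take $K^{O(1)}(n+q+(nq)^{2/3})$ time.

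To output the solution, follow its pointers along one path of the recursion, and test each item against the $K^{O(1)}$ ranges that concern it. This takes $K^{O(1)}n$ time. A randomized convolution algorithm is repeated $O(\log m)$ times per call, and the majority answer is used. Since $K\le m^{\delta_0}$, the theorem follows by taking $\delta_0$ to be a small multiple of $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\eps'$ be a small constant times $\eps^{\rho-2/3}$. We use two facts from~\cite[Sections~4 and~6.1]{CLMZ24}, both computable in $\Ot(n)$ time.

First, at a loss of $O(\eps'\OPT)$, one can merge tiny items into items of profit $O(\eps'\OPT)$, round the profits, and form $\Ot(1)$ groups in which every feasible subset has $O(1/\eps')$ items. Second, each group splits into $O(1/\eps')$ items and $\Ot(1)$ sets $I_0,I_1,\dots$, where $I_j$ has $\Ot(2^j/\sqrt{\eps'})$ distinct profits. For every capacity up to that of the knapsack, some optimal solution of the group takes $O(2^{-j}/\sqrt{\eps'})$ items from each $I_j$ with $j\ge1$.

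For each profit in each $I_j$, keep only as many of the lightest items as these bounds allow a solution to use. This leaves $n'=\Ot(\eps'^{-3/2})$ items. Both $n'$ and $(n'/\eps)^{2/3}$ are $\Ot((1/\eps)^\rho)$. Apply Theorem~\ref{thm:main} to the remaining items, keeping the original value of $m$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}\label{sec:concl}
We have shown that Knapsack can be approximated within an $\eps$ fraction of its most profitable item in time truly subquadratic in $n+1/\eps$. The term $(n/\eps)^{2/3}$ comes only from range searching. It is open whether it can be removed without the relative error of Corollary~\ref{cor}. Our constants grow very quickly as $\delta$ decreases, and it is also open whether the overhead can be made polylogarithmic.

\end{document}
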